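\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem*{crit}{Criterion}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\def\om{\omega}\def\Om{\Omega}\def\si{\sigma}\def\ze{\zeta}\def\la{\lambda}
\def\ve{\varepsilon}\def\io{\iota}\def\prt{\partial}\def\wt{\widetilde}
\def\R{\mathbb R}\def\C{\mathbb C}\def\bI{\mathbb I}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cR{\mathcal R}
\def\nd{\mathrm d}\def\supp{\operatorname{supp}}\def\dist{\operatorname{dist}}
\def\Aux{\mathrm{Aux}}\def\Symp{\mathrm{Symp}}

\begin{document}

\title{Symplectic Crossings of Arbitrary Codimension:\\
an $h$-Principle and Lipschitz Normal Forms}
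\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine when a transverse collection of symplectic submanifolds of arbitrary
codimensions can be deformed to one with a compatible system of standard neighborhoods.
This is possible exactly when a pointwise positivity condition can be reached through
nondegenerate, not necessarily closed, 2-forms. The result holds in families and for all
spaces locally modeled on unions of coordinate subspaces. In codimension~2, it yields the
theorems of Tehrani, McLean, and Zinger; in higher codimension, their orientation condition
is not sufficient. We also show that the deformation is induced by a locally bi-Lipschitz
isotopy which is smooth on every stratum. Thus, every normal crossings symplectic divisor
has standard neighborhoods for the \emph{original} symplectic form in Lipschitz coordinates.
In general, these coordinates cannot be made~$C^1$.
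\end{abstract}

\tableofcontents

\section{Introduction}

Most constructions involving a symplectic submanifold start from its standard neighborhood.
Gromov \cite[p343]{Gr} asked whether singular subvarieties can be brought into symplectic
topology as well. A difficulty appears as soon as two submanifolds cross: the symplectic
angle between them is a local invariant, so there is no single smooth model.
For two positively intersecting submanifolds of codimension~2, Gompf \cite[Lemma~2.3]{Go}
removed this angle by an isotopy. McLean \cite[Lemma~5.3]{Mc} did so for any number of them.
Tehrani, McLean, and Zinger \cite[Theorems~2.13,~2.17]{TMZ1} proved that the space of
positive symplectic structures on a simple crossings (SC) divisor or variety is weakly homotopy
equivalent to the space of those equipped with a \textsf{regularization}, i.e.~a compatible
system of standard neighborhoods. They extended this to arbitrary normal crossings (NC)
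in~\cite{TMZ2}.

These results share two restrictions. The branches have codimension~2, and the standard
neighborhoods belong to a deformation of the given structure. The present paper removes both.
Without parameters, our main result reads as follows.

\begin{crit}
A symplectic structure on a transverse collection of submanifolds of any codimensions can be
deformed to one admitting a regularization if and only if it is homotopic to a positive 2-form
through 2-forms that are nondegenerate on all intersections. If so, it is carried to a structure
admitting a regularization by a locally bi-Lipschitz homeomorphism, which is smooth on each
stratum and away from the crossings.
\end{crit}

\subsection{Orientations vs.~homotopies}

Let $\{V_i\}$ be a transverse collection of submanifolds of~$X$. We call a 2-form~$\si$
positive if there are fiberwise symplectic forms~$\Om_i$ on the normal bundles of the~$V_i$
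such that $\si+\sum s_i\Om_i$ is nondegenerate on $X$ and on all intersections
whenever $s_i\ge0$; see Definition~\ref{pos_dfn}. In codimension~2, this is
equivalent to the orientation condition of~\cite{TMZ1}. The definition is suggested by
\cite[Lemma~5.5]{Mc} and \cite[Lemma~3.2]{TMZ1}, where this property is derived from
that condition. In any codimension, it holds if $\si$ tames an almost complex structure
preserving each~$V_i$. In particular, our results apply to all transverse collections of
complex submanifolds of K\"ahler manifolds.

Orientations no longer suffice in codimension~4: Example~\ref{obstr_eg} satisfies the
orientation condition, but has a Chern class obstruction. By Theorem~\ref{main_thm} and
Corollary~\ref{whe_crl}, every obstruction, for a single form or a family, is already visible
among nondegenerate 2-forms. Closedness imposes no others. For example, two symplectic
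submanifolds of complementary dimensions can be regularized exactly when all their
intersection points are positive; see Corollary~\ref{double_crl}.

The closest earlier result in higher codimension that we know of is due to Guadagni~\cite{Gu}.
She constructs compatible standard neighborhoods for submanifolds that are already
symplectically orthogonal. Theorem~\ref{main_thm} determines when this hypothesis can be reached
by a deformation. Our setting also includes self-intersections and products of
NC~varieties. It does not include singularities such as cusps and tangencies, some of which
are studied in~\cite{Ga}.

\subsection{Deformed vs.~original symplectic forms}

The obstacle described in \cite[Remark~4.5]{TMZ1} leads its authors to work with deformation
classes. A smooth isotopy preserving the~$V_i$ cannot undo their deformation, since it cannot
change angles. Accordingly, the smooth Moser-type theorems for singular subsets in
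\cite[Lemma~1]{Gu} and \cite[Theorem~D]{KTZ} assume that the two forms agree along the subset.

By Theorem~\ref{Moser_thm}, this obstacle disappears if the isotopy is allowed to be merely
Lipschitz along the crossings. For an NC symplectic divisor~$V$ in $(X,\om)$,
Theorem~\ref{main_thm} provides a form~$\om_1$ with a regularization $(\Psi_I)$ and
a homeomorphism~$\phi$ with $\phi^*\om_1=\om$. The maps $\phi^{-1}\circ\Psi_I$ are then
compatible standard neighborhoods for $\om$ itself. They are locally bi-Lipschitz, and smooth
off the singular locus of~$V$. Furthermore, $(X-V,\om)$ is symplectomorphic to $(X-V,\om_1)$,
and likewise for all other strata. Regularizations can therefore be used for questions
that are not deformation-invariant, such as embedding problems for $X-V$.
By Example~\ref{C1_eg}, Lipschitz cannot be improved to~$C^1$.

\subsection{Outline and sources of the methods}

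Section~\ref{dfn_sec} contains the definitions and main statements.
Section~\ref{Moser_sec} constructs Lipschitz Moser vector fields.
In Section~\ref{deform_sec}, we approximate the normal parts of a path of nondegenerate forms
by an exact deformation. Section~\ref{tub_sec} provides compatible tubular neighborhoods.
In Section~\ref{pf_sec}, we fit a positive form to such neighborhoods by an explicit formula and
complete the proofs. The arguments do not use the main theorems of \cite{TMZ1,TMZ2}.

Several techniques are borrowed. Cutting off the time parameter of a local deformation by a
slowly varying function is the device behind Gromov's local flexibility lemma,
proved in~\cite{BH}; see also \cite[Lemma~3.9]{TMZ1}. We describe tubular neighborhoods by
Euler-like vector fields, following~\cite{BLM}; Zimhony~\cite{Zi} uses them to build commuting
neighborhoods of strata. Section~\ref{Moser_sec} combines Moser's method~\cite{Mo} with the idea
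of integrating Lipschitz vector fields tangent to strata, as in Mostowski's work~\cite{Ms}.

\section{Crossing spaces}\label{dfn_sec}

We first fix the local models. Let $\bI=[0,1]$. Let $S$ be a finite set and $\cA$ be a nonempty
collection of subsets of~$S$ which is closed under passing to larger subsets. For a point
$x=(y,(z_i)_{i\in S})$ of $\R^d\times\prod_{i\in S}\C^{r_i}$, where $r_i\ge1$, let
$I(x)=\{i:z_i=0\}$. Define
$$M=\{x: I(x)\in\cA\}=\bigcup_{J\in\cA}M_J,\qquad M_J=\{x:z_j=0~~\forall\,j\in J\}.$$
We call the linear spaces $M_J$ with $J\in\cA$ the \textsf{sheets} of~$M$ and the subsets
$M\cap\{z_i=0\}$ its \textsf{branches}.

\subsection{Definitions and examples}

\begin{dfn}
A \textsf{crossing space} is a second countable Hausdorff space~$X$ with an atlas of charts
onto open subsets of such models, with $|S|$ bounded, satisfying the following condition.
For each overlap map~$h$ and each point~$x$ of its domain, there is a bijection
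$I(x)\to I(h(x))$ such that, near~$x$, $h$ identifies corresponding branches and restricts to
diffeomorphisms between corresponding sheets.
\end{dfn}

The \textsf{depth} of $x\in X$ is $|I(x)|$. Let $Z_k$ be the closed set of points of depth at
least~$k$. The components of the sets $Z_k-Z_{k+1}$ are manifolds, the \textsf{strata} of~$X$.
The \textsf{crossing locus}~$X_\times$ is the closed set of points~$x$ that lie on a sheet~$M_J$
with $|I(x)-J|\ge2$. Let $F_x=M_{I(x)}$ be the smallest sheet through~$x$.
A chart is \textsf{centered} at~$x$ if $x$ corresponds to the origin. A chart can be recentered
at any of its points by counting the nonvanishing~$z_i$ among the $y$-variables.
We take the image of a chart to be a \textsf{box}, i.e.~the intersection of~$M$ with a
product of balls around the origin.

\begin{eg}\label{spaces_eg}
A manifold with a finite transverse collection $\{V_i\}$ of closed submanifolds of positive even
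codimensions is a crossing space, with $\cA$ consisting of all subsets. Its sheets are pieces of
$X$ and of the intersections~$V_I$, and $X_\times=\bigcup_{i\ne j}V_i\cap V_j$.
Transverse self-intersections can be allowed as well.
The SC and NC symplectic varieties of \cite{TMZ1,TMZ2} are crossing spaces with $r_i=1$ and
$\cA$ consisting of the nonempty subsets; charts are provided by \cite[Proposition~4.2]{TMZ1}.
In this case, $X_\times$ is the triple locus. Products of crossing spaces are crossing spaces.
\end{eg}

A function, differential form, or Riemannian metric on~$X$ is a smooth such object on each
sheet, compatible with restrictions to smaller sheets and with overlaps. The same goes for
vector fields, which are thus tangent to all sheets. A form vanishes or is
\textsf{nondegenerate} at~$x$ if this is the case on the tangent space of \emph{every} sheet
through~$x$. A \textsf{symplectic structure} on~$X$ is a closed nondegenerate 2-form.
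We fix a metric on~$X$ and take pointwise norms to be maxima over the sheets.
The letters $\ve,\ve'$ denote positive continuous functions on~$X$.

If $i\in I(x)$ and $I(x)-i\in\cA$, the spaces $T_xM_J/T_xM_{J\cup i}$, for the sheets
$M_J\ni x$ with $i\notin J$, are canonically isomorphic. They form the \textsf{normal
bundle}~$\cN_i$ of the $i$-th branch, which is trivialized by~$\nd z_i$.
If $i\in I(x)$ and $I(x)-i\notin\cA$, then $z_i\equiv0$ near~$x$, and all objects attached below
to this branch are understood to be zero there.
A \textsf{normal structure}~$\Om$ on~$X$ consists of fiberwise symplectic forms~$\Om_i$ on the
bundles~$\cN_i$ in all charts, agreeing on the overlaps. For $i\in I(x)$, we view $\Om_i$ as
a 2-form on each $T_xM_J$; it is zero if $i\in J$.

\begin{dfn}\label{pos_dfn}
Let $\si$ be a 2-form and $\Om$ be a normal structure on~$X$.
The pair $(\si,\Om)$ is \textsf{positive at~$x$} if
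$\si+\sum_{i\in I(x)}s_i\Om_i$ is nondegenerate at~$x$ for all $s_i\ge0$.
It is \textsf{positive} if this holds for all $x\in X$.
A \textsf{positivizing path} for a symplectic structure~$\om$ is a smooth path
$(\si_u)_{u\in\bI}$ of nondegenerate 2-forms with $\si_0=\om$, together with a normal
structure~$\Om$ such that $(\si_1,\Om)$ is positive.
\end{dfn}

\begin{eg}\label{codim2_eg}
Suppose all $r_i=1$ and $\si$ is nondegenerate. On a sheet $M_J\ni x$ of dimension~$2n$,
$$\Big(\si+\sum s_i\Om_i\Big)^n=\sum_{K\subset I(x)-J}\frac{n!}{(n-|K|)!}\,
\si^{n-|K|}\wedge\bigwedge_{i\in K}s_i\Om_i .$$
For $s_i>0$, the $K$-th term is a volume form. Its orientation is determined by the
$\si$-orientation of $M_{J\cup K}$ and by the~$\Om_i$. Thus, $(\si,\Om)$ is positive if
$\Om_i$ always orients $TM_J/TM_{J\cup i}$ in the same way as~$\si$ does.
The converse follows by taking only one~$s_i$ to be nonzero.
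For divisors and varieties, such an~$\Om$ exists exactly when the orientation condition of
\cite[Definitions~2.1,~2.5]{TMZ1} holds. The possible choices of~$\Om$ then form a convex set.
\end{eg}

\begin{eg}\label{tame_eg}
Suppose $\si$ tames an almost complex structure~$J$ preserving all sheets. If each $\Om_i$
tames the induced complex structure on~$\cN_i$, then $\si+\sum s_i\Om_i$ tames~$J$.
Thus, $(\si,\Om)$ is positive. A transverse collection of symplectically orthogonal
submanifolds also gives a positive pair, with $\Om_i$ induced by~$\si$.
\end{eg}

\begin{eg}\label{obstr_eg}
Let $E=S^2\times\R^4$, with its standard fiberwise symplectic form~$\beta$. An oriented isomorphism
$E\approx TS^2\oplus\C$ gives another fiberwise symplectic form~$\beta'$, with the same orientation
and with first Chern number~2. Rescale $\beta'$ so that $\beta-\beta'$ is nondegenerate.
The total space of $(E,\beta')\oplus(E,\beta-\beta')$ carries a closed 2-form~$\om$ which along
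the zero section is the sum of an area form on~$S^2$ and the fiberwise form.
Let $X$ be a small neighborhood of the zero section, and let $V_1$ and~$V_2$ be its intersections
with $0\oplus E$ and with the diagonal. These are transverse symplectic submanifolds of
codimension~4 meeting along $V_{12}=S^2$. The natural isomorphism
$$TV_2/TV_{12}\longrightarrow (TX/TV_1)|_{V_{12}}$$
is the identity map $(E,\beta)\to(E,\beta')$. It preserves orientations, so the intersection and
symplectic orientations of~$V_{12}$ agree. However, if $(\si,\Om)$ is positive, the forms induced
by~$\si$ on both bundles are homotopic to~$\Om_1$, by letting $s_1\to\infty$.
Since the Chern numbers $0$ and~$2$ differ, $\om$ has no positivizing path.
\end{eg}

\subsection{Regularizations and main statements}

A \textsf{linearization} of~$X$ assigns to each branch the germ along it of a vector
field~$\ze_i$, compatibly with overlaps. We require every point to be the center of a chart
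in which each $\ze_i$ is the radial vector field of the variable~$z_i$.
By homogeneity, two such \textsf{linearizing charts} with the same center differ near it,
up to relabeling, by a map
\begin{equation}\label{trans_e}
\big(y,(z_i)\big)\longrightarrow\big(f(y),(g_i(y)z_i)\big),\qquad g_i(y)\in\mathrm{GL}_{2r_i}(\R).
\end{equation}

\begin{dfn}\label{reg_dfn}
A \textsf{regularization}~$\cR$ for~$X$ consists of a linearization, a normal structure~$\Om$,
and an $\Om_i$-compatible complex structure and a Hermitian connection~$\nabla^{(i)}$ on
each~$\cN_i$, compatible with overlaps. Every point must be the center of an
\textsf{adapted chart}: a linearizing chart in which these structures on the bundles~$\cN_i$ are
pulled back by $p(y,z)=(y,0)$. In such a chart, let
$$\la_i=\tfrac12\,\Om_i\big(z_i,\nabla^{(i)}z_i\big).$$
We call $\cR$ an \textsf{$\om$-regularization} if $\om=p^*\om+\sum_i\nd\la_i$ near the center
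of every adapted chart.
\end{dfn}

By \eqref{trans_e}, the germ of $\la_i$ along the $i$-th branch does not depend on the chart.
In an adapted chart,
\begin{equation}\label{la_e}
\io_{\ze_j}\la_i=0,\qquad \cL_{\ze_j}\la_i=2\delta_{ij}\la_i,\qquad
\nd\la_i=\Om_i~~\text{at the points of}~\{z_i=0\}.
\end{equation}
If $\cR$ is an $\om$-regularization, then $(\om,\Om)$ is thus positive. For a closed form~$\om$,
$\cR$ is an $\om$-regularization if and only if
\begin{equation}\label{std_e}
\io_{\ze_i}\om=2\la_i\qquad\text{near the $i$-th branch}
\end{equation}
for all branches. Indeed, by~\eqref{la_e}, these identities say that the closed form
$\om-\sum\nd\la_i$ is annihilated by all~$\io_{\ze_j}$ near the center.
It is then invariant under scaling the~$z_j$, and so equals its pullback by~$p$.

For SC divisors and varieties, Definition~\ref{reg_dfn} describes the germs of the
regularizations of \cite[Definitions~2.12,~2.15]{TMZ1}. The tubular neighborhoods~$\Psi_I$
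there, composed with local trivializations, are adapted charts. Conversely, by~\eqref{trans_e},
the adapted charts along each intersection patch together to the germ of a tubular
neighborhood~$\Psi_I$. The compatibility conditions between these germs are identities in
an adapted chart. After the domains are shrunk, they give a weak regularization in the sense of
\cite[Definition~5.2]{TMZ1}, which restricts to a regularization by \cite[Lemma~5.8]{TMZ1}.
We work with germs throughout, also in the NC case.

A smooth family of objects parametrized by a manifold~$B$ is viewed as an object on $B\times X$.
The parameter is counted among the $y$-variables and charts may depend on it, but
vector fields, forms, and~$\nd$ involve the $X$-directions only.
A \textsf{stratified Lipschitz isotopy} is a continuous family $(\phi_\tau)_{\tau\in\bI}$ of
homeomorphisms of~$X$ with $\phi_0=\mathrm{id}$ which preserve each stratum, are locally
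bi-Lipschitz on the sheets, and restrict to smooth isotopies of $X-X_\times$ and of each stratum.
An identity $\phi_\tau^*\om'=\om$ is meant on $X-X_\times$ and on each stratum.

\begin{thm}\label{main_thm}
Let $X$ be a crossing space, $W$ be a neighborhood of~$X_\times$, and $\ve\colon X\to\R^+$
be continuous. Suppose
\begin{itemize}[leftmargin=*]
\item $B$ is a compact manifold, possibly with boundary, and $N,N'$ are open neighborhoods
of~$\prt B$ with $\overline{N'}\subset N$,
\item $(\om_t)_{t\in B}$ is a smooth family of symplectic structures on~$X$ and
$(\cR_t)_{t\in N}$ is a smooth family of $\om_t$-regularizations,
\item $((\si_{t,u})_{u\in\bI},\Om_t)_{t\in B}$ is a smooth family of positivizing paths
for the~$\om_t$ such that, for $t\in N$, $\si_{t,u}=\om_t$ and $\Om_t$ is the normal structure
of~$\cR_t$.
\end{itemize}
Then there are a smooth family $(\mu_{t,\tau})_{t\in B,\tau\in\bI}$ of 1-forms, a smooth family
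$(\wt\cR_t)_{t\in B}$ of regularizations, and a family $(\phi_{t,\tau})$ of stratified Lipschitz
isotopies such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item each $\om_{t,\tau}=\om_t+\nd\mu_{t,\tau}$ is a symplectic structure, $\mu_{t,0}=0$,
and $\supp\mu_{\cdot,\tau}\subset(B-N')\times W$;
\item each $\wt\cR_t$ is an $\om_{t,1}$-regularization, and $\wt\cR_t=\cR_t$ for $t\in N'$;
\item $\phi_{t,\tau}^*\om_{t,\tau}=\om_t$, $\dist(x,\phi_{t,\tau}(x))<\ve(x)$, and
$\phi_{t,\tau}(x)=x$ unless $(t,x)\in(B-N')\times W$.
\end{enumerate}
\end{thm}

The existence of positivizing paths is also necessary: a deformation to a form with a
regularization is itself such a path. For NC symplectic divisors and varieties, the
constant paths will do by Example~\ref{codim2_eg}; the family~$\Om_t$ is obtained with a partition
of unity after shrinking~$N$ slightly. Conclusions (1) and~(2) then give the main
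theorems of \cite{TMZ1,TMZ2}, and (3) strengthens them.

Let $\Aux(X)$ be the space of symplectic structures with regularizations, $\Symp^+(X)$ be the
space of positive pairs $(\om,\Om)$ with $\om$ closed, and $\Symp^h(X)$ be the space of symplectic
structures with positivizing paths. As in~\cite{TMZ1}, their homotopy groups are understood in
terms of smooth families.

\begin{crl}\label{whe_crl}
For every crossing space~$X$, the forgetful map $\Aux(X)\to\Symp^+(X)$ and the inclusion of
constant paths $\Symp^+(X)\to\Symp^h(X)$ are weak homotopy equivalences.
\end{crl}

\begin{crl}\label{double_crl}
Let $V_1,V_2$ be closed transverse symplectic submanifolds of $(X,\om)$ of positive complementary
dimensions. Then $\om$ can be deformed, through symplectic structures on $(X,\{V_1,V_2\})$, to
one admitting a regularization if and only if all points of $V_1\cap V_2$ are positive.
\end{crl}

The next statement requires no positivity.

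\begin{thm}\label{Moser_thm}
Let $X$ be a compact crossing space and $(\om+\nd\mu_\tau)_{\tau\in\bI}$ be symplectic structures
on~$X$, where $(\mu_\tau)$ is a smooth path of 1-forms with $\mu_0=0$. Then there is a stratified
Lipschitz isotopy $(\phi_\tau)$ such that $\phi_\tau^*(\om+\nd\mu_\tau)=\om$.
\end{thm}

\begin{eg}\label{C1_eg}
Let $\om=\sum_{i\in\mathbb Z_3}\nd x_i\wedge(\nd y_i+2\,\nd y_{i+1})$ on~$\C^3$.
The principal minors of its coefficient matrix are $1$ and~$9$, so the coordinate hyperplanes
form an SC symplectic divisor. Suppose a complex structure~$J$ on $T_0\C^3$ preserves them.
With $v_i=\prt_{x_i}-\prt_{x_{i+1}}$ and $c_i=\nd y_i(J\prt_{x_i})$, we find that
$\om(v_i,Jv_i)=c_i-c_{i+1}$. These three numbers add up to zero, so $\om$ does not tame~$J$.
On the other hand, a form~$\om_1$ with a regularization tames some such~$J$.
If the homeomorphism~$\phi_1$ of Theorem~\ref{main_thm} were~$C^1$, then $\nd_0\phi_1$ would
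preserve the hyperplanes and pull $\om_1$ back to~$\om$. This is impossible.
\end{eg}

\section{Lipschitz Moser vector fields}\label{Moser_sec}

The usual Moser vector field need not be tangent to the sheets. By Proposition~\ref{Moser_prp}
below, this can be corrected by the Hamiltonian vector field of a $C^{1,1}$-function.
In this section and the next, all objects depend smoothly on a parameter in a compact
manifold~$B$, possibly with corners, which we mostly omit from the notation.
A continuous vector field on~$X$ is \textsf{admissible} if it is locally Lipschitz on the sheets
and smooth on $X-X_\times$ and on each stratum, jointly with the parameter.

\begin{prp}\label{Moser_prp}
Let $\om$ be a nondegenerate 2-form and $\eta$ be a 1-form on~$X$. There are an admissible vector
field~$\xi$ and a function~$H$, which is $C^1$ on the sheets and smooth on $X-X_\times$ and on each
stratum, such that on every sheet
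\begin{equation}\label{Moser_e}
\io_\xi\om=-(\eta+\nd H).
\end{equation}
The function $H$ can be supported in any given neighborhood of $\supp\eta$.
For all continuous $K,\ve\colon X\to\R^+$, there is an~$\ve'$ such that $|\xi|<\ve$ can also be
achieved whenever $|\om|,|\om^{-1}|\le K$ and $|\eta|<\ve'$.
\end{prp}

\begin{proof}
For a sheet $G\ni x$, let $P_x\colon T_xG\to T_xF_x$ be the $\om$-orthogonal projection.
Call $\eta$ \textsf{tangential} at~$x$ if $\eta=\eta\circ P_x$ on every~$T_xG$.
In this case, the vector $\om$-dual to~$\eta$ in $T_xF_x$ is also dual to it in every~$T_xG$.
It thus suffices to make $\eta$ tangential everywhere, by adding sufficiently regular
differentials. We do so by downward induction on the depth.
In a chart, let $d_k=\min(1,\dist(\cdot,Z_k))$. Suppose that
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\eta$ is locally Lipschitz on the sheets and smooth outside of $Z_{k+1}\cap X_\times$,
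and its coefficients restrict smoothly to each stratum;
\item $|\nabla^m\eta|\le C_md_{k+1}^{1-m}$ off $Z_{k+1}$ for all $m\ge1$, with local constants~$C_m$;
\item $\eta$ is tangential at the points of~$Z_{k+1}$.
\end{enumerate}
This holds for the original form if $k$ is large.

Fix a locally finite atlas and a partition of unity $\{\varphi_a\}$ with compact supports in
its charts. Consider the $a$-th chart and a set $I\in\cA$ with $|I|=k$. Let $L=S-I$ and
$$\varrho=\Big(1+\sum_{l\in L}|z_l|^{-2}\Big)^{-1/2},$$
with $\varrho=0$ if $z_l=0$ for some $l\in L$. This function is comparable to the minimum of~$1$
and the~$|z_l|$, and so to $d_{k+1}$ on~$M_I$. It satisfies
$|\nabla^m\varrho|\le C_m\varrho^{1-m}$ where it is positive.

For $x\in M_I$ and $i\in I$ with $I-i\in\cA$, the map $\nd z_i$ identifies the $\om$-orthogonal
complement of $T_xM_I$ in $T_xM_{I-i}$ with~$\C^{r_i}$. Let $b_i(x)$ be the restriction of
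$\varphi_a\eta$ to this complement, viewed as a real linear functional on~$\C^{r_i}$.
Set $b_i=0$ for the other $i\in I$. The function $b=(b_i)$ of $(y,z_L)$ is Lipschitz by~(i).
It vanishes on $M_I\cap\{\varrho=0\}\subset Z_{k+1}$ by~(iii), because the above complement lies
in $\ker P_x$. Along with~(ii), this gives $|\nabla^mb|\le C_m\varrho^{1-m}$ for all $m\ge0$.

Fix a smooth $\beta\colon\R\to\bI$ equal to~1 near~$0$ and to~0 on $[1,\infty)$.
For a small $c\in(0,1)$, define
$$H_{a,I}=-\beta\Big(\frac{|z_I|}{c\varrho}\Big)\,\big\langle b(y,z_L),z_I\big\rangle
\quad\text{if}~\varrho>0,\qquad H_{a,I}=0\quad\text{if}~\varrho=0 .$$
On its support, $|z_I|\le c\varrho$. Thus, $d_{k+1}\le C\varrho$ there, and
$$|\nabla^mH_{a,I}|\le C_{m,c}\,\varrho^{2-m}\qquad\forall~m\ge0.$$
It follows that $H_{a,I}$ is $C^1$ and that its differential is Lipschitz, vanishes on
$\{\varrho=0\}\supset Z_{k+1}$, and satisfies~(ii). This function is smooth except at points with
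$z_I=0$ and $\varrho=0$. These lie in~$Z_{k+1}$. They also lie in~$X_\times$, unless
$I-i\notin\cA$ for all $i\in I$, in which case $H_{a,I}=0$. Thus, $\nd H_{a,I}$ satisfies~(i).

Let $H^{(k)}=\sum_{a,I}H_{a,I}$. Its differential vanishes on~$Z_{k+1}$. At a point~$x$ of
depth~$k$, the summands with $I\ne I(x)$ have $\varrho(x)=0$, and those with $I=I(x)$ have
differential $-\varphi_a(\eta-\eta\circ P_x)$. Thus, $\eta+\nd H^{(k)}$ is tangential on~$Z_k$.
Since $d_k\le d_{k+1}$, it satisfies (i)--(iii) with $k$ in place of $k+1$.
Every 1-form is tangential at the points of depth~0, so $H=\sum_{k\ge1}H^{(k)}$
solves~\eqref{Moser_e} with an admissible~$\xi$.

The support of $H_{a,I}$ is within distance~$c$ of that of $\varphi_a\eta$. Furthermore,
$$|\nd H_{a,I}|\le C_a\sup|b|+C_ac\sup|\nabla b|,\qquad \sup|b|\le C_a\sup|\varphi_a\eta|,$$
with $C_a$ depending only on the chart and~$K$. The number~$c$ can be chosen separately for each
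summand, once $b$ is known. Since the atlas is locally finite and the induction has finitely
many steps, the last two claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Moser_thm}]
Apply Proposition~\ref{Moser_prp} to $\om_\tau=\om+\nd\mu_\tau$ and $\eta_\tau=\prt_\tau\mu_\tau$,
with $\tau$ as a parameter. On each sheet, the Lipschitz field~$\xi_\tau$ has a unique local flow,
which is locally bi-Lipschitz. By uniqueness, these flows restrict to one another and preserve the
strata. Since $X$ is compact, they form a stratified Lipschitz isotopy~$(\phi_\tau)$.
On $X-X_\times$ and on each stratum,
$$\prt_\tau(\phi_\tau^*\om_\tau)=\phi_\tau^*\,\nd(\eta_\tau+\io_{\xi_\tau}\om_\tau)
=-\phi_\tau^*\,\nd\nd H_\tau=0.\qedhere$$
\end{proof}

If $X$ is not compact, this argument applies as long as $|\xi|$ is sufficiently small.
It is enough that $|\xi f|\le1$ for a fixed proper smooth function~$f$.

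\section{Deformations of nondegenerate forms}\label{deform_sec}

A \textsf{deformation} of a nondegenerate 2-form~$\om$ will from now on mean a smooth path
$\om_\tau=\om+\nd\mu_\tau$ of nondegenerate forms with $\mu_0=0$. It is \textsf{$\ve$-small} if
\eqref{Moser_e} for $(\om_\tau,\prt_\tau\mu_\tau)$ has solutions as in
Proposition~\ref{Moser_prp} with $|\xi|<\ve$ and with $H$ supported arbitrarily close to
$\supp\mu$. We concatenate deformations after making them stationary near their ends.
A concatenation of sufficiently small deformations is $\ve$-small. This includes infinite
sequences with locally finite supports, where the $n$-th is run on $[1-2^{1-n},1-2^{-n}]$.
The main statement of this section is Proposition~\ref{lift_prp}.

\subsection{Some linear algebra}

Let $\si$ be a nondegenerate 2-form and $F\subset G$ be sheets through~$x$. Identifying
$T_xG/T_xF$ with the $\si$-orthogonal complement of $T_xF$ in~$T_xG$ gives a symplectic form
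$\nu_{G,F}(\si)$ on this quotient. Define
$$D(\si,\si')(x)=\max_{x\in F\subset G}\big|\nu_{G,F}(\si)-\nu_{G,F}(\si')\big|,\qquad
\nu_x(\si)=\big(\nu_{G,F_x}(\si)\big)_{G\ni x}.$$
The condition $D<\ve$ is open in $(x,\si,\si')$, because every sheet through a point sufficiently
close to~$x$ passes through~$x$.
The forms in the tuple $\nu_x(\si)$ restrict to one another. They determine each
$\nu_{G,F}(\si)$, by taking the orthogonal complement of $T_xF/T_xF_x$ in $T_xG/T_xF_x$.
Adding to~$\si$ the pullback of a compatible tuple~$\Theta$ of 2-forms on the spaces
$T_xG/T_xF_x$ changes neither $\si|_{T_xF_x}$ nor the orthogonal complements of~$T_xF_x$. Thus,
\begin{equation}\label{nu_e}
\nu_x(\si+\Theta)=\nu_x(\si)+\Theta,
\end{equation}
and $\si+\Theta$ is nondegenerate at~$x$ if and only if the right-hand side is.

In a chart, for $g\in\bI^{I(x)}$, let $\Lambda_g$ be the linear map multiplying each $z_i$ with
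$i\in I(x)$ by~$g_i$. Given a normal structure~$\Om$, define a 2-form at~$x$ by
$$\si^g=\Lambda_g^*\si+\sum_{i\in I(x)}(1-g_i^2)\,\Om_i .$$

\begin{lmm}\label{pos_lmm}
Let $\si$ be a nondegenerate 2-form and $\Om$ be a normal structure.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The pair $(\si,\Om)$ is positive at~$x$ if and only if all $\si^g$ are nondegenerate.
If so, all pairs $(\si^g,\Om)$ are positive at~$x$.
\item Positivity is an open condition on $(x,\si,\Om)$.
\item If $(\si,\Om)$ is positive, there is an~$\ve$ such that $(\si',\Om)$ is positive for every
nondegenerate~$\si'$ with $D(\si,\si')<\ve$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $K=\{i:g_i=0\}$. On $T_xM_J$, the form $\si^g$ is the direct sum of the forms~$\Om_i$ with
$i\in K-J$ and of the form
$$\Lambda_g^*\Big(\si+\sum_{i\in I(x)-K}(g_i^{-2}-1)\Om_i\Big)\Big|_{T_xM_{J\cup K}}.$$
Since $\Lambda_g$ is invertible on $T_xM_{J\cup K}$, this gives the first claim of~(1).
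The second follows from $(\si^g)^h=\si^{gh}$.

Positivity at~$x$ thus amounts to the nondegeneracy of the compact families
$(\si^g)_{g\in\bI^I}$ on $T_xM_J$ for all sheets $x\in M_I\subset M_J$, where $g_l=1$ for
$l\notin I$. These families are continuous over the closed sets~$M_I$, which gives~(2).
For $x\in M_I\subset M_J$, the form $\si+\sum_{i\in I}s_i\Om_i$ is nondegenerate on $T_xM_J$
if and only if $\nu_{M_J,M_I}(\si)+\sum_{i\in I}s_i\Om_i$ is nondegenerate.
The same argument applied to the forms $\nu_{M_J,M_I}(\si)$ over~$M_I$ therefore gives~(3).
\end{proof}

\subsection{Cutting off local deformations}

\begin{lmm}\label{cut_lmm}
Let $\om$ be a nondegenerate 2-form, $O\subset B\times X$ be open, and $Y\subset O$. Suppose
\begin{itemize}[leftmargin=*]
\item $\varphi_a\ge0$ are smooth functions with $\sum\varphi_a\le1$, whose supports are compact,
locally finite in $B\times X$, and contained in charts $U_a\subset O$,
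\item $Y\cap U_a=\{w_a=0\}$, where $w_a$ is a subcollection of the coordinates~$z_i$ of~$U_a$,
\item $(\alpha_s)_{s\in\bI}$ are 1-forms on~$O$ vanishing at the points of~$Y$, with $\alpha_0=0$,
and $\wt\om_s=\om+\nd\alpha_s$ is nondegenerate at the points of~$Y$.
\end{itemize}
For every~$\ve$ and every neighborhood~$U$ of~$Y$, there are smooth functions
$\beta_a\colon[0,\infty)\to\bI$ equal to~1 near~0 with the following properties.
The function $\chi=\sum_a\varphi_a\beta_a(|w_a|)$ is supported in~$U$, and the 1-forms
$\mu_\tau|_x=\alpha_{\tau\chi(x)}|_x$ define an $\ve$-small deformation such that
$$\big|\om+\nd\mu_\tau-\wt\om_{\tau\chi}\big|<\ve\qquad\text{on}~O.$$
\end{lmm}

\begin{proof}
With $\dot\alpha_s=\prt_s\alpha_s$,
$$\om+\nd\mu_\tau-\wt\om_{\tau\chi}=\tau\,\nd\chi\wedge\dot\alpha_{\tau\chi},\qquad
\prt_\tau\mu_\tau=\chi\,\dot\alpha_{\tau\chi}.$$
On $\supp\varphi_a$, we have $|\dot\alpha_s|\le C_a|w_a|$. Since $\int_0^1\nd r/r$ diverges, for
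each $c_a>0$ we can choose $\beta_a$ supported in $[0,c_a]$ with $r|\beta_a'(r)|\le c_a$.
The $a$-th summand of~$\chi$ then contributes at most $C_a'c_a$ to each of the two expressions
above, with $C_a'$ independent of~$c_a$. By local finiteness, both can be made smaller than any
positive continuous function, and $\supp\chi$ can be placed in~$U$.
For all sufficiently small~$c_a$, the forms $\om+\nd\mu_\tau$ are thus nondegenerate, and they and
their inverses are bounded by one continuous function~$K$.
The last claim of Proposition~\ref{Moser_prp} now provides $\ve$-smallness.
\end{proof}

\subsection{Prescribing the normal parts}

By the next statement, an exact deformation can follow the normal parts of any path of
nondegenerate forms. Neither $\om$ nor $\si_u$ needs to be closed.

\begin{prp}\label{lift_prp}
Let $(\si_u)_{u\in\bI}$ be a smooth path of nondegenerate 2-forms. For every~$\ve$, there is
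an~$\ve'$ with the following property. Every nondegenerate 2-form~$\om$ with $D(\om,\si_0)<\ve'$
admits arbitrarily small deformations ending at forms~$\om'$ with $D(\om',\si_1)<\ve$.
Their 1-forms vanish for each $t\in B$ such that $\si_{t,u}$ is independent of~$u$.
\end{prp}

\begin{proof}
For a smooth function $\theta\colon B\times X\to\bI$, let $\si_\theta|_x=\si_{\theta(x)}|_x$.
We show that for each $k\ge1$ and~$\ve$ there is an~$\ve'$ such that the following holds.
\begin{quote}
If $\theta=1$ near $Z_{k+1}$ and $D(\om,\si_\theta)<\ve'$, there are an arbitrarily small
deformation from $\om$ to a form~$\om'$ and a function~$\theta'$ equal to~1 near~$Z_k$ such that
$D(\om',\si_{\theta'})<\ve$.
\end{quote}
The proposition follows by applying this finitely many times, starting with a large~$k$ and
$\theta=0$, since $D$ vanishes outside of~$Z_1$.

Choose $\ve'\le\ve$ as follows. For each $x$ of depth~$k$ and $u\in\bI$, every compatible tuple
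within $\ve'(x)$ of $\nu_x(\si_u)$ should be nondegenerate and should induce forms on the spaces
$T_xG/T_xF$ that are within $\ve(x)$ of $\nu_{G,F}(\si_u)$. Such a positive continuous function
exists on all of~$X$. Indeed, in a chart and for $|I|=k$, the forms $\nu_{G,M_I}(\si_u)$ are
continuous and nondegenerate on the entire closed sheet~$M_I$, including its points of greater depth.

Let $\theta_s=\theta+s(1-\theta)$. At the points~$x$ of depth~$k$, define
$$\Theta_s=\nu_x(\si_{\theta_s})-\nu_x(\si_\theta).$$
This tuple vanishes outside of the closed set $T=Z_k\cap\supp(1-\theta)$, which is disjoint
from~$Z_{k+1}$. Cover $T$ by a locally finite family of charts~$U_a$ centered at points of~$T$.
In each of them, $Z_k=\{z=0\}$. Choose compactly supported $\varphi_a\ge0$ on~$U_a$ so that
$\sum\varphi_a\le1$, with equality near~$T$. Let $O=\bigcup U_a$, $Y=Z_k\cap O$, and
$$\alpha_s=\sum_a\tfrac12\varphi_a\,\Theta_s\big|_{(y,0)}(z,\nd z),$$
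with each summand written in its own chart. At the points of~$Y$, $\alpha_s=0$ and
$\nd\alpha_s=\Theta_s$. By~\eqref{nu_e}, $\wt\om_s=\om+\nd\alpha_s$ satisfies
$$\nu_x(\wt\om_s)-\nu_x(\si_{\theta_s})=\nu_x(\om)-\nu_x(\si_\theta)\qquad\forall~x\in Y.$$
By the choice of~$\ve'$, the form $\wt\om_s$ is nondegenerate and
$D(\wt\om_s,\si_{\theta_s})<\ve$ at the points of~$Y$, for all $s\in\bI$.
These conditions are open. Lemma~\ref{cut_lmm} thus gives a function~$\chi$ equal to~1 near~$T$
and an arbitrarily small deformation ending at a form~$\om'$ with $D(\om',\si_{\theta_\chi})<\ve$
on $\supp\chi$. Outside of $\supp\chi$, we have $\om'=\om$ and $\theta_\chi=\theta$.
We can therefore take $\theta'=\theta_\chi$.
If $\si_{t,u}$ is independent of~$u$, then $\alpha_s$ vanishes for this~$t$.
\end{proof}

\section{Compatible tubular neighborhoods}\label{tub_sec}

We next construct regularizations without reference to a symplectic form. A vector field~$\ze$
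on a manifold is \textsf{Euler-like} along a submanifold~$V$ if $\ze|_V=0$ and $\ze f-f$
vanishes to second order along~$V$ whenever $f|_V=0$. This property is preserved by patching with
a partition of unity. By \cite[Proposition~2.7]{BLM}, near~$V$ such a field is the image of the
radial vector field on the normal bundle under a tubular neighborhood embedding. In particular,
its flow~$m_s$ at time $\ln s$ extends smoothly to $s\in\bI$ near~$V$.

\begin{prp}\label{tub_prp}
Let $A\subset B$ be a closed neighborhood of~$\prt B$ and $\Om$ be a family of normal structures
over~$B$. Suppose $\cR$ is a regularization defined near $A\times X$ with normal structure~$\Om$.
For every~$\ve$, there is a family of regularizations over~$B$ which agrees with~$\cR$
near $A\times X$ and whose normal structure is within~$\ve$ of~$\Om$.
\end{prp}

\begin{proof}
(1) Let $U\subset B\times X$ be a chart, with branches numbered $1,\ldots,n$.
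Let $(\ze_j')$ be a linearization near a relatively closed subset $C\subset U$ containing
$U\cap(A\times X)$. We construct a linearization of~$U$ which agrees with it near~$C$.

Suppose $\ze_1,\ldots,\ze_{k-1}$ have been constructed, agree with the~$\ze_j'$ near~$C$, and
every point is the center of a chart in which those of them whose branches pass through it
are radial. Call a function \textsf{flat} if it is annihilated by~$\ze_j$ near the $j$-th
branch for all $j<k$. In each of these charts, the product of a bump function of~$y$ with bump
functions of the~$|z_j|$ that are constant near~0 is flat. Taking locally finite families of these
and normalizing, we obtain flat partitions of unity subordinate to any open cover.

Use such a partition to patch $\ze_k'$, on a small neighborhood of~$C$, with the radial fields of
$z_k$ in charts as above that are disjoint from~$C$. The resulting field~$\ze_k$ agrees with
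$\ze_k'$ near~$C$. It vanishes on the $k$-th branch and is Euler-like along $M_{J\cup k}$ on each
sheet~$M_J$ with $k\notin J$. By flatness, it commutes with~$\ze_j$, for $j<k$, near the
intersection of the two branches.

Let $x$ lie on the $k$-th branch and $(y,z)$ be a chart as above centered at~$x$.
With $m_s$ denoting the flow of~$\ze_k$ at time $\ln s$, define
$$y'=y\circ m_0,\qquad z_l'=z_l\circ m_0~~(l\ne k),\qquad
z_k'=\prt_s\big|_{s=0}\,(z_k\circ m_s).$$
Since $m_s$ preserves the sheets, each $z_l'$ vanishes on the $l$-th branch.
The map $m_s$ is the identity on the $k$-th branch and multiplies $\cN_k$ by~$s$.
Thus, $y'=y$ on~$F_x$ and $\nd_xz_l'=\nd_xz_l$ for all~$l$. By the Inverse Function Theorem on
each sheet, $(y',z')$ is a chart near~$x$. Since $m_s\circ m_u=m_{su}$, the field $\ze_k$ is
radial in this chart. The fields~$\ze_j$ with $j<k$ and $j\in I(x)$ remain radial, because they
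commute with~$m_s$. This completes the induction.

(2) Cover $B\times X$ by the interiors of compact sets~$K_n$ lying in a locally finite family
of charts. By~(1), a linearization near $(A\times X)\cup K_1\cup\ldots\cup K_{n-1}$
extends over a neighborhood of~$K_n$ without changing its germ along the former set.
We thus obtain a linearization of $B\times X$ that agrees with the given one near $A\times X$.

(3) Call a fiberwise tensor or a connection on~$\cN_i$ flat if it is pulled back from the
$y$-space near the center of each linearizing chart. By~\eqref{trans_e}, it suffices to check
this in one chart centered at each point. Near $A\times X$, the forms, metrics, and connections
of~$\cR$ are flat. On small linearizing charts disjoint from $A\times X$, take the constant forms
equal to~$\Om_i$ at the center, the standard metrics, and the trivial connections.
Patching these with a partition of unity which is flat for all branches gives flat
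forms~$\Om_i'$, metrics, and connections. If the charts are small enough, $\Om_i'$ is
symplectic and within~$\ve$ of~$\Om_i$. Polar decomposition with respect to the metric gives an
$\Om_i'$-compatible complex structure~$\mathfrak i$, and so a Hermitian metric~$h$.
The successive replacements
$$\nabla\longrightarrow\nabla-\tfrac12\mathfrak i(\nabla\mathfrak i),\qquad
\nabla\longrightarrow\nabla+\tfrac12h^{-1}(\nabla h)$$
make the connection Hermitian. These operations commute with pullbacks and so preserve flatness.
They change nothing near $A\times X$.
\end{proof}

\section{Proof of Theorem~\ref{main_thm} and its corollaries}\label{pf_sec}

Proposition~\ref{lift_prp} reduces Theorem~\ref{main_thm} to positive forms, and
Proposition~\ref{tub_prp} supplies a candidate regularization. By Proposition~\ref{fit_prp} below,
a positive form can be fitted to this regularization, which is kept fixed.
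Moser vector fields then move the support of the deformation into~$W$.

\subsection{Fitting a positive form to a regularization}

\begin{prp}\label{fit_prp}
Let $\cR$ be a family of regularizations over~$B$ with normal structure~$\Om$, and let $\om$ be a
family of symplectic structures such that $(\om,\Om)$ is positive. Suppose $A\subset B$ is closed
and $\cR$ is an $\om$-regularization near $A\times X$. Then there are arbitrarily small
deformations $(\om_\tau)$, supported away from $A\times X$, such that each $(\om_\tau,\Om)$ is
positive and $\cR$ is an $\om_1$-regularization.
\end{prp}

\begin{proof}
Let $C$ be a closed neighborhood of $A\times X$ near which \eqref{std_e} holds for all branches.
Cover the closure of the complement of~$C$ by closed boxes $K_n\subset U_n$, where the~$U_n$ form a
locally finite family of adapted charts disjoint from $A\times X$. Enumerate the pairs $(n,i)$,
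where $i$ is a branch of~$U_n$. For each pair in turn, we deform $\om$ inside of~$U_n$ so that
\eqref{std_e} holds near $K_n\cap\{z_i=0\}$, while preserving positivity, the identities along~$C$,
and the identities obtained for the earlier pairs. The concatenation of these deformations is
as required.

Fix $(n,i)$. Let $Y=\{z_i=0\}\subset U_n$, and let $m_u$ multiply $z_i$ by~$u$. Define
$$\gamma=2\la_i-\io_{\ze_i}\om,\qquad \alpha_s=\int_{1-s}^1m_u^*\gamma\,\frac{\nd u}{u}.$$
The form $\gamma$ vanishes at the points of~$Y$. Thus, the integrand is smooth at $u=0$, and
$\alpha_s$ vanishes at the points of~$Y$. Since $m_u^*\la_i=u^2\la_i$ and
$u\,\prt_um_u^*\om=m_u^*\nd\io_{\ze_i}\om$,
\begin{equation}\label{scale_e}
\wt\om_s\equiv\om+\nd\alpha_s=m_{1-s}^*\om+\big(1-(1-s)^2\big)\nd\la_i .
\end{equation}
By~\eqref{la_e}, at a point of~$Y$ this is the form $\om^g$ with $g_i=1-s$ and all other $g_j=1$.
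By Lemma~\ref{pos_lmm}(1), $(\wt\om_s,\Om)$ is positive there.

Choose a compactly supported $\kappa\colon U_n\to\bI$ which equals~1 near~$K_n$ and satisfies
$\ze_j\kappa=0$ near $\{z_j=0\}$ for each~$j$; a product of bump functions will do.
We apply Lemma~\ref{cut_lmm} with the single function $\varphi=\kappa$. It gives arbitrarily small
deformations $\om+\nd\mu_\tau$, with $\chi=\kappa\beta(|z_i|)$ supported arbitrarily close to~$Y$.
By Lemma~\ref{pos_lmm}(2), they can be chosen to preserve positivity.
Near $K_n\cap Y$, the final form is $m_0^*\om+\nd\la_i$, which satisfies~\eqref{std_e}.

It remains to protect the earlier identities. Nothing changes outside of $\supp\kappa$.
Within it, they say that $\io_{\ze_j}\om=2\la_j$ near a compact subset~$C_j$ of
$\supp\kappa\cap\{z_j=0\}$, for each branch~$j$ of~$U_n$. Each $x\in C_j\cap Y$ has a
neighborhood~$O_x$, invariant under all~$m_u$ with $u\in\bI$, on which this identity holds and
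$\ze_j\kappa=0$. If $j=i$, then $\gamma=0$ and so $\mu_\tau=0$ on~$O_x$.
If $j\ne i$, then \eqref{la_e} gives
$$\io_{\ze_j}\gamma=2\,\io_{\ze_i}\la_j=0,\qquad
\cL_{\ze_j}\gamma=-\io_{\ze_i}\cL_{\ze_j}\om=-2\,\io_{\ze_i}\nd\la_j=0\qquad\text{on}~O_x.$$
Since $\ze_j$ commutes with~$m_u$ and $\ze_j\chi=0$ on~$O_x$, the form $\mu_\tau$ satisfies the same
two identities. In both cases, $\io_{\ze_j}\nd\mu_\tau=0$ on~$O_x$, whatever $\beta$ is.
The set $C_j-\bigcup_xO_x$ is compact and disjoint from~$Y$, so we can choose $\supp\chi$ to miss it
for every~$j$. All earlier identities then persist.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Let $A=\overline{N'}$. By Proposition~\ref{lift_prp} and Lemma~\ref{pos_lmm}(3), there is an
arbitrarily small deformation, trivial over~$N$, from $\om$ to a family~$\om'$ such that
$(\om',\Om)$ is positive. By Proposition~\ref{tub_prp} and Lemma~\ref{pos_lmm}(2), there is a family
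$\cR'$ of regularizations which agrees with~$\cR$ near $A\times X$ and whose normal
structure~$\Om'$ makes $(\om',\Om')$ positive. We apply Proposition~\ref{fit_prp} to $\om'$
and~$\cR'$, and concatenate. This gives an arbitrarily small deformation
$\widehat\om_\tau=\om+\nd\widehat\mu_\tau$ such that $\cR'$ is an $\widehat\om_1$-regularization.
Let $\eta_\tau=\prt_\tau\widehat\mu_\tau$ and let $(\xi_\tau,H_\tau)$ be a small solution
of~\eqref{Moser_e}. We can assume that all of these vanish near $A\times X$.

Fix in advance a smooth function $\rho\colon X\to\bI$ vanishing near~$X_\times$ and an open
set~$W'$ such that $\supp(1-\rho)\subset W'$ and $\overline{W'}\subset W$.
The field $\rho\xi_\tau$ is smooth. If $|\xi|$ is small enough, the flows $\widehat\phi_\tau$
of~$\xi_\tau$ and $\psi_\tau$ of~$\rho\xi_\tau$ exist on all of~$X$. Furthermore, no trajectory of
either flow meets both $\supp(1-\rho)$ and $X-W'$. For this, it suffices that $|\xi f|<1$ for a
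smooth function~$f$ equal to~0 on one of these sets and to~1 on the other.
As in the proof of Theorem~\ref{Moser_thm}, $\widehat\phi_\tau^{\,*}\widehat\om_\tau=\om$.
By~\eqref{Moser_e},
$$\prt_\tau\big(\psi_\tau^*\widehat\om_\tau\big)
=\psi_\tau^*\,\nd\big(\eta_\tau-\rho\eta_\tau-\rho\,\nd H_\tau\big)
=\nd\,\psi_\tau^*\big((1-\rho)\eta_\tau+H_\tau\nd\rho\big).$$
The last 1-form is smooth, because $\nd\rho=0$ near~$X_\times$, and it is supported
in~$\overline{W'}$. Define
$$\mu_\tau=\int_0^\tau\psi_u^*\big((1-\rho)\eta_u+H_u\nd\rho\big)\,\nd u,\qquad
\wt\cR=\psi_1^*\cR',\qquad \phi_\tau=\psi_\tau^{-1}\circ\widehat\phi_\tau .$$
Then $\om+\nd\mu_\tau=\psi_\tau^*\widehat\om_\tau$, which gives (1), (2), and the first claim
of~(3). The two flows agree on the trajectories starting outside of~$W'$ and are trivial over~$A$.
The distance bound holds if $|\xi|$ is small enough. This gives the rest of~(3).
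\end{proof}

\begin{proof}[Proof of Corollary~\ref{whe_crl}]
For each of the two maps, it suffices to deform every family in the target over a disk~$B$, with a
given lift near~$\prt B$, to a family over which this lift extends. The deformation must be
stationary near~$\prt B$.

Let $(\om,\Om)$ be such a family in $\Symp^+(X)$. By Proposition~\ref{tub_prp} and
Lemma~\ref{pos_lmm}(2), the given regularizations extend over~$B$, with a normal structure~$\Om'$
such that $(\om,(1-u)\Om+u\Om')$ is positive for all $u\in\bI$. Following this homotopy by that of
Proposition~\ref{fit_prp} establishes the claim for the first map.

Let $(\om,(\si_u),\Om)$ be a family in $\Symp^h(X)$ whose paths are constant near~$\prt B$.
Choose $\ve$ for $(\si_1,\Om)$ as in Lemma~\ref{pos_lmm}(3). Let $\ell\colon[-1,1]\to\bI$ be a
smooth function equal to~0 near~0 and to~1 near~$\pm1$. Let $\ve'$ be provided by
Proposition~\ref{lift_prp} for~$\ve$ and the paths
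\begin{equation}\label{paths_e}
u\longrightarrow\si_{\ell(v)+u(1-\ell(v))},
\end{equation}
parametrized by $(t,v)\in B\times[-1,1]$.
We first apply Proposition~\ref{lift_prp} to~$\om$ and the paths $u\to\si_{su}$, parametrized by
$(t,s)\in B\times\bI$. This gives symplectic structures~$\om_s$ with $\om_0=\om$ and
$D(\om_s,\si_s)<\ve'$. Moving the initial point of our paths along~$\om_s$ deforms the family to
$(\om_1,(\gamma_v)_{v\in[-1,1]},\Om)$, up to reparametrization, where
$$\gamma_v=\om_{\ell(v)}~~\text{if}~v\le0,\qquad \gamma_v=\si_{\ell(v)}~~\text{if}~v\ge0.$$
Since $D(\gamma_v,\si_{\ell(v)})<\ve'$, Proposition~\ref{lift_prp} applies to $\gamma_v$ and the
paths~\eqref{paths_e}. It deforms $(\gamma_v)$, with fixed ends, to a path of forms that are all
positive with respect to~$\Om$. Contracting this path to its initial point~$\om_1$ takes the
family into $\Symp^+(X)$. All of these homotopies are stationary near~$\prt B$.
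\end{proof}

\begin{proof}[Proof of Corollary~\ref{double_crl}]
The sign of an intersection point is constant along a path of symplectic structures and is
positive for orthogonal branches. This gives the necessity.

For the converse, let $x\in V_1\cap V_2$, $F=T_xV_1$, $E=T_xV_2$, and $\dim E=2m$.
A 2-form~$\si$ on $E\oplus F$ with $\si|_F=\om|_F$ is equivalent to the pair consisting of the
$\si$-orthogonal projection $P\colon E\to F$ and the form~$\si'$ induced on $E\approx T_xX/F$.
Let $a_k,b_k\in E^*$ be the components of~$P$ in a symplectic basis of~$F$. Then
$\si|_E=\si'+\sum_ka_k\wedge b_k$. Orient $E$ by~$\om$. Since $x$ is positive, $\om_x$ lies in the
open set
$$\mathcal S=\Big\{(\si',P):~\si'^{\,m}>0,~~\Big(\si'+\sum_ka_k\wedge b_k\Big)^m>0\Big\}.$$
We claim that $\mathcal S$ is connected. With $\gamma=\si'+\sum_{k\ge2}a_k\wedge b_k$, the second
inequality reads
$$\gamma^m+m\,a_1\wedge b_1\wedge\gamma^{m-1}>0.$$
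Forgetting $a_1$ is thus an open map with convex fibers from $\mathcal S$ to the connected
manifold~$Q$ of the remaining variables, subject only to $\si'^{\,m}>0$.
Its image contains the complement of the algebraic set $\{b_1\wedge\gamma^{m-1}=0\}$.
This set has codimension at least~2. Indeed, $(b_1,\gamma)$ is part of a coordinate system on~$Q$;
the set $\{\gamma^{m-1}=0\}$ of forms of corank at least~4 is empty or has codimension~6; and
$b\to b\wedge\gamma^{m-1}$ has rank at least~2 for every other~$\gamma$.
The image thus contains a connected dense subset of~$Q$, and the claim follows.

Choose a smooth path $(\gamma_u)$ in~$\mathcal S$ from $\om_x$ to a form with $P=0$.
View the~$\gamma_u$ as constant forms in a chart centered at~$x$, and let $\chi$ be a bump function
with $\chi(x)=1$. If its support is small enough, the forms $\om+\gamma_{u\chi}-\gamma_0$ are
nondegenerate on $X$, $V_1$, and~$V_2$. Doing this at all points of the discrete set $V_1\cap V_2$
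gives a path from $\om$ to a form for which $V_1$ and~$V_2$ are orthogonal.
By Example~\ref{tame_eg}, this is a positivizing path, and Theorem~\ref{main_thm} applies.
\end{proof}

\end{document}
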